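\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\dirichlet}{\mathsf d}
\newcommand{\fix}{\mathsf F}
\newcommand{\orbit}{\mathsf O}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bigo}{\operatorname{O}}
\newcommand{\eul}{\mathrm e}
\newcommand{\KK}{\mathbb K}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Orbit growth in finite combinatorial rank]
{A short proof of the orbit-growth theorem for finite combinatorial rank dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Everest, Miles, Stevens and Ward showed that the growth in closed orbits of a connected algebraic system of finite combinatorial rank is determined by the position and order of the leading pole of a Dirichlet series. We give a short elementary proof, with explicit leading constants. Euler products yield their exact formula and rationality theorem, and all three cases of the asymptotic theorem follow from a single moving average of the counting function. No lattice-point asymptotics, equidistribution or contour integration are needed.
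\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a map $\alpha\colon X\to X$, let $\orbit_\alpha(n)$ count the closed orbits of length~$n$, and let $\fix_\alpha(n)$ count the solutions of $\alpha^nx=x$. A prime orbit theorem for~$\alpha$ is an estimate for
\[
\pi_\alpha(N)=\sum_{n\le N}\orbit_\alpha(n).
\]
Such theorems were proved by Parry and Pollicott~\cite{PP} for hyperbolic systems, by Waddington~\cite{Wad} for quasihyperbolic toral automorphisms, and by Everest, Miles, Stevens and Ward~\cite{Crelle} for certain $S$-integer systems. Byszewski, Cornelissen and Houben~\cite{BCH} treat a broad class of arithmetic examples. The growth in these theorems is exponential.

In~\cite{EMSW}, Everest, Miles, Stevens and Ward introduced the group endomorphisms of \emph{finite combinatorial rank}. They found an exact formula for $\dirichlet_\alpha(z)=\sum\orbit_\alpha(n)n^{-z}$, and showed that on a connected group this series is rational in finitely many variables~$c^{-z}$. Their main theorem describes $\pi_\alpha$, in the connected case, by means of the abscissa of convergence~$\sigma$ and the order~$K$ of the pole at~$\sigma$:
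\begin{align*}
\pi_\alpha(N)&=C(\log N)^K+\bigo\bigl((\log N)^{K-1}\bigr)&&\text{if }\sigma=0,\\
\pi_\alpha(N)&\asymp N^\sigma&&\text{if }\sigma>0,\ K=1,\\
\pi_\alpha(N)&\sim CN^\sigma(\log N)^{K-1}&&\text{if }\sigma>0,\ K\ge2.
\end{align*}
Their proof writes $\pi_\alpha$ as a signed combination of weighted lattice-point sums and estimates each sum, using a description of the signs to exclude cancellation. The first case rests on an induction over polynomial moments, the second on a separate M\"obius computation, and the third on unique ergodicity together with the same induction.

We reprove this result as Theorem~\ref{main}, without breaking $\pi_\alpha$ into pieces. Put $u(t)=\eul^{-\sigma t}\pi_\alpha(\eul^t)$. The pole at~$\sigma$ is removed by $K$ factors $1-p^{\sigma-z}$, and each acts on~$u$ as the difference $u(t)-u(t-\log p)$. The integral of such a difference is, up to a constant factor, a moving average. A $K$-fold moving average of~$u$ can therefore be written down at once, and since $\pi_\alpha$ is monotone the first two cases follow. If $K\ge2$, then~$u$ has two approximate periods $\log p$ and $\log q$, and so has arbitrarily small ones. Monotonicity then makes~$u$ asymptotic to its average, which is the third case.

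The algebraic part is also shortened. The sequence $\fix_\alpha$ is a signed sum of sequences that have Euler products, and this gives the exact formula and rationality (Theorems~\ref{exact} and~\ref{rational}). The pole is located by the inequality $\fix_\alpha(n)\le\fix_\alpha(mn)$, so the signs never have to be examined. The rank one theorem of~\cite{EMSW} is included as Theorem~\ref{rankone}. All four theorems are proved from the definitions in~\cite{EMSW}, and none of the lemmas there is assumed.

Several ingredients have a history. The idea of cancelling $\zeta(z+1)$ in~\eqref{zeta} is from~\cite{EMSW}, and Euler products for orbit Dirichlet series are used by Pakapongpun and Ward~\cite{PW}. Recovering a monotone function from its integrals is a classical step in prime number theory~\cite{Ingham}. The principle that two incommensurable multipliers control a monotone function comes from the theory of regular variation~\cite[\S1.10]{BGT}. The nearest general result we know is a Tauberian theorem of Chambert-Loir and Tschinkel~\cite[Th.~A.15]{CLT}, which allows several progressions of poles on the boundary line. It is proved by moving a contour, under a Diophantine hypothesis on the ratios $\log p/\log q$. Theorem~\ref{main} needs only the irrationality of one such ratio.

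We write $[\ell\,|\,n]$ for $1$ if $\ell$ divides $n$ and for $0$ otherwise. Implied constants may depend on the system. References to~\cite{EMSW} are to the arXiv version of May 2007, and the four theorems keep the numbers they have there.

\section{Finite combinatorial rank}

We begin with the setting of~\cite[\S2]{EMSW}. A \emph{system} $(X,\alpha)$ is an ergodic continuous epimorphism, of finite entropy, of a finite-dimensional compact metrizable abelian group. The dual group~$\widehat X$ is a module over $R=\mathbb Z[t]$, with~$t$ acting as~$\widehat\alpha$. Let $\KK_1,\dots,\KK_r$ be the fraction fields of the rings $R/\mathfrak p$, where~$\mathfrak p$ runs with multiplicity through the associated primes of~$\widehat X$. If~$\xi$ denotes the image of~$t$, then each of these is a number field~$\mathbb Q(\xi)$ or a rational function field~$\mathbb F_p(\xi)$, and~$\xi$ is not a root of unity. When~$X$ is connected, $\widehat X$ is torsion-free and only number fields occur.

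The system dual to an $R$-submodule~$L$ of one of these fields has periodic point counts $\fix_L(n)=|L/(\xi^n-1)L|$. Let~$\mathcal S$ be the set of termwise products $\fix_{L_1}\cdots\fix_{L_r}$ with $L_i\subset\KK_i$, ordered termwise.

\begin{definition}[{\cite[Def.~2.9]{EMSW}}]
A system has \emph{finite combinatorial rank} if $\fix_\alpha$ is an element of~$\mathcal S$ of finite rank, meaning that the strictly decreasing chains in~$\mathcal S$ that begin with~$\fix_\alpha$ have bounded length.
\end{definition}

For a non-archimedean place~$v$, let $\KK_v$ be the completion and let $p_v^{r_v}$ be the size of the residue field, with~$p_v$ prime. We normalize $|\cdot|_v$ so that multiplication by~$x$ scales Haar measure on~$\KK_v$ by~$|x|_v$. In characteristic zero, $|p_v|_v=p_v^{-d_v}$, where $d_v=[\KK_v:\mathbb Q_{p_v}]$.

The two lemmas of this section are known, and we prove them for completeness. The first combines the formula of Miles~\cite{Miles} with one direction of~\cite[Th.~2.5]{EMSW}. Completions are used in a similar way by Fel'shtyn and Klopsch~\cite{FK}.

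\begin{lemma}\label{places}
If $(X,\alpha)$ has finite combinatorial rank, then
\begin{equation}\label{product}
\fix_\alpha(n)=\prod_{v\in T}|\xi_v^n-1|_v^{-1},
\end{equation}
where $T$ is a disjoint union of finite sets of non-archimedean places of $\KK_1,\dots,\KK_r$, the element $\xi_v$ is the image of~$t$ in the relevant field, and $|\xi_v|_v=1$.
\end{lemma}

\begin{proof}
Write $\fix_\alpha=\fix_{L_1}\cdots\fix_{L_r}$, and let $L\subset\KK$ be a non-zero module among the~$L_i$. Let~$D$ be $\mathbb Z$ or $\mathbb F_p[\xi]$, according to the characteristic, and let~$k$ be its fraction field. Then $\KK=k[\xi]=L\otimes_Dk$.

Fix a prime~$w$ of~$D$. Elements of~$L$ that are independent modulo~$w$ are independent over~$D$, so $L/wL$ is finite. As~$L$ is torsion-free, lifts of a basis of $L/wL$ form a basis of every $L/w^jL$, and hence a $D_w$-basis of $L_w=\varprojlim L/w^jL$. The natural map
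\[
\prod_{v|w}\KK_v=L\otimes_Dk_w\longrightarrow L_w\otimes_{D_w}k_w
\]
is therefore onto. It is $k_w[\xi]$-linear, so its kernel is an ideal. Thus~$L_w$ is a compact open subgroup of $\prod_{v\in T_w}\KK_v$ for some set~$T_w$ of places above~$w$. Since $\xi L_w\subset L_w$, we have $|\xi|_v\le1$ for $v\in T_w$.

The element $x=\xi^n-1$ is invertible in~$k[\xi]$, so $L/xL$ is killed by a non-zero element of~$D$. It is thus the direct sum of its primary parts $L_w/xL_w$, almost all of which vanish. Comparing Haar measures,
\[
|L_w/xL_w|=\prod_{v\in T_w}|\xi^n-1|_v^{-1}.
\]
Remove from~$T_w$ the places with $|\xi|_v<1$, whose factors equal~$1$. Each remaining factor is at least~$1$, and exceeds~$1$ when~$n$ is the order of~$\xi$ in the residue field. Replacing~$L$ by $L[1/w]$ deletes the $w$-primary part of $L/xL$ and preserves the others. If infinitely many~$T_w$ were non-empty, inverting these primes in turn would give an infinite strictly decreasing chain in~$\mathcal S$ beginning with~$\fix_\alpha$. So only finitely many places occur.
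\end{proof}

From now on the rank hypothesis is used only through~\eqref{product}. For $v\in T$, let $\ell_v$ be the order of~$\xi_v$ in the residue field, and put
\[
a_v(e)=\bigl|\xi_v^{\ell_vp_v^e}-1\bigr|_v^{-1}\qquad(e\ge0).
\]
The second lemma is the usual lifting of exponents; compare~\cite[Lem.~4.9]{MilesZeta}.

\begin{lemma}\label{local}
Let $v\in T$ and $p=p_v$. Then
\begin{equation}\label{threeterms}
|\xi_v^n-1|_v^{-1}=1-[\ell_v\,|\,n]+[\ell_v\,|\,n]\,a_v(\ord_pn).
\end{equation}
In characteristic zero, $a_v(e+1)=p^{d_v}a_v(e)$ for all large~$e$. In characteristic~$p$, $a_v(e+1)=a_v(e)^p$ for all~$e$.
\end{lemma}

\begin{proof}
If $\ell_v\nmid n$ then $\xi_v^n-1$ is a unit at~$v$. For $y=\xi_v^{\ell_vp^e}$ we have
\[
(y^j-1)/(y-1)=1+y+\dots+y^{j-1}\equiv j\pmod{y-1}.
\]
This quotient is a unit when $p\nmid j$, which proves~\eqref{threeterms} because $p\nmid\ell_v$. When $j=p$ it is a non-unit, so $a_v(e)\to\infty$. In characteristic zero we therefore have $|y-1|_v<|p|_v$ for large~$e$, and the quotient then has absolute value~$|p|_v$. In characteristic~$p$, use $y^p-1=(y-1)^p$.
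\end{proof}

Let $Q=\{p_v:v\in T\}$, which is the set of primes dividing some $\fix_\alpha(n)$. For $S\subset T$ write
\[
S(p)=\{v\in S:p_v=p\},\qquad\ell_S=\lcm\{\ell_v:v\in S\},
\]
with $\ell_\varnothing=1$. Fix an integer~$E$ such that the recurrences in Lemma~\ref{local} hold for all $e\ge E$, and such that $E\ge\ord_p\ell_T$ for every prime~$p$.

\section{Dynamical Dirichlet series}

\begin{definition}
The \emph{dynamical Dirichlet series} of~$\alpha$ is
\[
\dirichlet_\alpha(z)=\sum_{n\ge1}\orbit_\alpha(n)n^{-z}.
\]
\end{definition}

Sorting periodic points by least period gives $\fix_\alpha(n)=\sum_{j|n}j\,\orbit_\alpha(j)$. In terms of formal Dirichlet series, this says that
\begin{equation}\label{zeta}
\zeta(z+1)\,\dirichlet_\alpha(z)=\sum_{n\ge1}\fix_\alpha(n)n^{-z-1}.
\end{equation}

\begin{example}\label{trivial}
If $T=\varnothing$, as for the dual of $x\mapsto2x$ on~$\mathbb Q$, then $\dirichlet_\alpha(z)=1$ and the abscissa of convergence is~$-\infty$.
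\end{example}

The exact formula does not require~$X$ to be connected.

\begin{theorem}\label{exact}
If $(X,\alpha)$ has finite combinatorial rank, then
\begin{equation}\label{formula}
\dirichlet_\alpha(z)=\sum_{S\subset U\subset T}(-1)^{|U\setminus S|}\prod_pZ_{S,U,p}(z),
\end{equation}
where the factors
\[
Z_{S,U,p}(z)=(1-p^{-z-1})\sum_{e\ge\ord_p\ell_U}p^{-e(z+1)}\prod_{v\in S(p)}a_v(e)
\]
equal~$1$ for almost all primes~$p$. Consequently $\dirichlet_\alpha(z)$ is a finite linear combination of series
\begin{equation}\label{blocks}
b^{-z}\prod_{p\in P}\sum_{e\ge0}p^{\Lambda_p(e)-ez},
\qquad
\Lambda_p(e)=-e+\sum_{v\in S(p)}r_v\lambda_v(e),
\end{equation}
with $b\in\mathbb N$, $P\subset Q$, $S\subset T$ and $S(p)\ne\varnothing$ for $p\in P$. Here $\lambda_v(e)=(d_v/r_v)e$ in characteristic zero, and $\lambda_v(e)=\eta_vp^e$ in characteristic~$p$, where $\eta_v\in\mathbb N$ is given by $a_v(E)=p^{r_v\eta_v}$.
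\end{theorem}

For a connected system, put $d_p=\sum_{v\in T(p)}d_v$.

\begin{theorem}\label{rational}
If $(X,\alpha)$ is connected and has finite combinatorial rank, then
\[
\dirichlet_\alpha(z)\prod_{p\in Q}\prod_{j=0}^{d_p-1}(1-p^{j-z})
\]
is a Dirichlet polynomial, so $\dirichlet_\alpha$ is rational in finitely many variables~$c^{-z}$ with $c\in\mathbb N$. If $T\ne\varnothing$, then the abscissa of convergence is $\sigma=\max_{p\in Q}d_p-1$, and $\dirichlet_\alpha$ has a pole at~$\sigma$ of order
\[
K=|\{p\in Q:d_p=\sigma+1\}|.
\]
\end{theorem}

Combinatorial rank one is the case of a single place.

\begin{theorem}\label{rankone}
If $(X,\alpha)$ is connected and $T=\{v\}$, then
\[
\pi_\alpha(N)=
\begin{cases}
C\log N+\bigo(1)&\text{if }d_v=1,\\
\delta(N)N^{d_v-1}+\bigo(1)&\text{if }d_v>1,
\end{cases}
\]
where $C>0$ and $\delta$ is the oscillating function~\eqref{delta}, which lies between two positive constants.
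\end{theorem}

The main theorem is the following.

\begin{theorem}\label{main}
Let $(X,\alpha)$ be connected and of finite combinatorial rank. Suppose that $\dirichlet_\alpha$ has abscissa of convergence $\sigma\ge0$, with a pole of order~$K$ at~$\sigma$. Then $\rho=\lim_{z\to\sigma}(z-\sigma)^K\dirichlet_\alpha(z)$ is positive, and the following hold.
\begin{enumerate}
\item If $\sigma=0$, then
\[
\pi_\alpha(N)=\frac{\rho}{K!}(\log N)^K+\bigo\bigl((\log N)^{K-1}\bigr).
\]
\item If $\sigma>0$ and $K=1$, then $AN^\sigma\le\pi_\alpha(N)\le BN^\sigma$ for some $A,B>0$ and all large~$N$.
\item If $\sigma>0$ and $K\ge2$, then
\[
\pi_\alpha(N)\sim\frac{\rho}{\sigma\,(K-1)!}N^\sigma(\log N)^{K-1}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Theorems~3.3 and~3.5 of~\cite{EMSW} are stated with the residue degree~$r_v$ where we have the local degree~$d_v$. The two agree at unramified places, and Example~\ref{ramified} shows that~$d_v$ is needed in general. The statements of Theorems~3.4 and~3.6 there are unaffected.

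(2) It is suggested in~\cite[Rem.~3.7]{EMSW} that discrepancy bounds and Baker's theorem might give an error term in case~(3). Remark~\ref{error} obtains one from Baker's theorem alone.
\end{remark}

\section{Examples}

\begin{example}
Let $\alpha$ be dual to $x\mapsto2x$ on $(\mathbb Z_{(3)}\cap\mathbb Z_{(5)})^k$, so that $\fix_\alpha(n)=|2^n-1|_3^{-k}\,|2^n-1|_5^{-k}$. Then $d_3=d_5=k$, giving $\sigma=k-1$ and $K=2$. The only term of~\eqref{formula} with a double pole at~$\sigma$ is the one with $S=U=T$, namely
\[
\frac{15^k}{4^{z+1}}\cdot\frac{(1-3^{-z-1})(1-5^{-z-1})}{(1-3^{k-1-z})(1-5^{k-1-z})}.
\]
Hence
\[
\rho=\frac{(3^k-1)(5^k-1)}{4^k\log3\log5}.
\]
For $k=1$ and $k=2$, Theorem~\ref{main} gives the main terms
\[
\frac{(\log N)^2}{\log3\log5}\qquad\text{and}\qquad\frac{12N\log N}{\log3\log5},
\]
in agreement with~\cite[Ex.~7.2 and~7.4]{EMSW}.
\end{example}

\begin{example}\label{ramified}
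Let $\alpha$ be dual to multiplication by $\xi=1+\sqrt2$ on the localization of $\mathbb Z[\sqrt2]$ at~$(\sqrt2)$. There is one place, with $\ell_v=r_v=1$ and $d_v=2$. Since $\xi^4-1=16+12\sqrt2$ has norm~$-32$, the proof of Lemma~\ref{local} gives $\fix_\alpha(2^e)=2\cdot4^e$ for $e\ge2$. Thus $\orbit_\alpha(2^e)=3\cdot2^{e-1}$ for $e\ge3$, and the growth is not logarithmic although the residue degree is~$1$.
\end{example}

\section{Proof of Theorems~\ref{exact} and~\ref{rational}}

Suppose that for each prime~$p$ we have a function~$\phi_p$ on the non-negative integers, identically~$1$ for almost all~$p$. By unique factorization,
\begin{equation}\label{euler}
\frac1{\zeta(z+1)}\sum_{n\ge1}\frac{\prod_p\phi_p(\ord_pn)}{n^{z+1}}
=\prod_p\Bigl((1-p^{-z-1})\sum_{e\ge0}\frac{\phi_p(e)}{p^{e(z+1)}}\Bigr).
\end{equation}
Multiplying~\eqref{threeterms} over $v\in T$ gives
\[
\fix_\alpha(n)=\sum_{S\subset U\subset T}(-1)^{|U\setminus S|}\,[\ell_U\,|\,n]\prod_{v\in S}a_v(\ord_{p_v}n).
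\]
Now $\ell_U$ divides~$n$ exactly when $\ord_pn\ge\ord_p\ell_U$ for all~$p$. So~\eqref{euler} applies to each summand, and~\eqref{zeta} gives~\eqref{formula}.

If $S(p)$ is empty, then $Z_{S,U,p}(z)=p^{-(z+1)\ord_p\ell_U}$. Otherwise, split off the terms with $e<E$. By Lemma~\ref{local}, $a_v(E+e)$ is a constant multiple of $p^{r_v\lambda_v(e)}$ for $e\ge0$. Therefore
\[
Z_{S,U,p}(z)=V(z)+W(z)\sum_{e\ge0}p^{\Lambda_p(e)-ez}
\]
for Dirichlet polynomials~$V$ and~$W$. Expanding the product over~$p$ gives series of the form~\eqref{blocks}, and Theorem~\ref{exact} is proved.

Let $X$ be connected. Then $\Lambda_p(e)=je$ for an integer~$j$ with $0\le j<d_p$, so the last sum is $(1-p^{j-z})^{-1}$. This proves the first part of Theorem~\ref{rational}.

To locate the pole, put $m=\ell_T\prod_{p\in Q}p^E$. By Lemma~\ref{local},
\[
\fix_\alpha(n)\le\fix_\alpha(mn)=\fix_\alpha(m)\prod_{p\in Q}p^{d_p\ord_pn}.
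\]
Use this to bound the right side of~\eqref{zeta} from above, and keep only the multiples of~$m$ to bound it from below. With~$\sigma$ and~$K$ defined by the formulas in Theorem~\ref{rational}, we find from~\eqref{euler} that for real $z>\sigma$,
\[
m^{-z-1}G(z)\le\dirichlet_\alpha(z)\le G(z),
\qquad
G(z)=\fix_\alpha(m)\prod_{p\in Q}\frac{1-p^{-z-1}}{1-p^{d_p-1-z}}.
\]
Thus the series converges for $z>\sigma$, and $(z-\sigma)^K\dirichlet_\alpha(z)$ stays between positive constants as $z\downarrow\sigma$. This completes the proof of Theorem~\ref{rational}, and shows that $\rho>0$.\qed

\section{Proof of Theorem~\ref{rankone}}

Drop the subscript~$v$, so that $\sigma=d-1$, and set $a(-1)=1$. Then~\eqref{threeterms} becomes
\[
\fix_\alpha(n)=1+\sum_{e\ge0}[\ell p^e\,|\,n]\bigl(a(e)-a(e-1)\bigr).
\]
Compare this with $\fix_\alpha(n)=\sum_{j|n}j\,\orbit_\alpha(j)$. Apart from one fixed point, every closed orbit has length~$\ell p^e$ for some~$e$, and there are $(a(e)-a(e-1))/(\ell p^e)$ of that length. For $e>E$ this number is $\beta p^{\sigma e}$, where $\beta=a(E)p^{-dE}(1-p^{-d})/\ell$. Hence
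\[
\pi_\alpha(N)=\beta\sum_{0\le e\le\log_p(N/\ell)}p^{\sigma e}+\bigo(1).
\]
Summing gives the theorem, with $C=\beta/\log p$ if $\sigma=0$, and with
\begin{equation}\label{delta}
\delta(N)=\frac{\beta}{\ell^\sigma(1-p^{-\sigma})}\,p^{-\sigma\{\log_p(N/\ell)\}}
\end{equation}
if $\sigma>0$, where the braces denote the fractional part.\qed

\section{Proof of Theorem~\ref{main}}

By Example~\ref{trivial}, $T$ is non-empty. Let~$P$ be the set of the~$K$ primes with $d_p=\sigma+1$, and put
\begin{equation}\label{H}
H(z)=\dirichlet_\alpha(z)\prod_{p\in P}(1-p^{\sigma-z})=\sum_{n\ge1}b_nn^{-z}.
\end{equation}
By Theorem~\ref{rational}, $H$ is a Dirichlet polynomial multiplied by finitely many series $(1-p^{j-z})^{-1}$ with $0\le j\le\sigma-1$. So it converges absolutely at $\sigma-\frac12$, and is a Dirichlet polynomial if $\sigma=0$. Also $H(\sigma)=\rho\prod_{p\in P}\log p$. For real~$t$, define
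\[
u(t)=\eul^{-\sigma t}\pi_\alpha(\eul^t),
\qquad
h(t)=\eul^{-\sigma t}\sum_{n\le\eul^t}b_n.
\]
Since $\pi_\alpha$ is non-negative and non-decreasing,
\begin{equation}\label{monotone}
0\le u(t-s)\le\eul^{\sigma s}u(t)\qquad(s\ge0).
\end{equation}

Both~$u$ and~$h$ are piecewise continuous and vanish for $t<0$. On such functions we have the commuting operators
\[
\Delta_pf(t)=f(t)-f(t-\log p),
\qquad
If(t)=\int_{-\infty}^tf(s)\,ds.
\]
Multiplying a Dirichlet series by $1-p^{\sigma-z}$ changes its summatory function $\Sigma(x)$ into $\Sigma(x)-p^\sigma\Sigma(x/p)$. So~\eqref{H} says that
\begin{equation}\label{difference}
\Bigl(\prod_{p\in P}\Delta_p\Bigr)u=h.
\end{equation}
Now $I\Delta_pf(t)/\log p$ is the mean of~$f$ over $[t-\log p,t]$. Put
\[
\bar u=\Bigl(\prod_{p\in P}\frac{I\Delta_p}{\log p}\Bigr)u,
\qquad
\lambda=\sum_{p\in P}\log p.
\]
Then $\bar u(t)$ is an average of the values $u(t-s)$, $0\le s\le\lambda$, against a probability density. By~\eqref{monotone},
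\begin{equation}\label{sandwich}
\eul^{-\sigma\lambda}\,\bar u(t)\le u(t)\le\eul^{\sigma\lambda}\,\bar u(t+\lambda).
\end{equation}
On the other hand, \eqref{difference} evaluates this average:
\begin{equation}\label{average}
\bar u(t)=\frac{I^Kh(t)}{\prod_{p\in P}\log p}
=\frac{\rho}{H(\sigma)}\int_0^t\frac{(t-s)^{K-1}}{(K-1)!}\,h(s)\,ds.
\end{equation}
In what follows, $t=\log N\to\infty$.

\subsection{Proof of Theorem~\ref{main}(1)}

If $\sigma=0$, then $h(s)=H(0)$ for all large~$s$. So~\eqref{average} gives $\bar u(t)=\rho\,t^K/K!+\bigo(t^{K-1})$. By~\eqref{sandwich}, the same estimate holds for $u(t)=\pi_\alpha(N)$.\qed

\subsection{Proof of Theorem~\ref{main}(2)}

Let $\sigma>0$, with~$K$ arbitrary for the moment. Since~$\sigma$ is an integer, $\sigma-\frac12$ is positive, and so
\[
|h(s)|\le\eul^{-s/2}\sum_{n\ge1}\frac{|b_n|}{n^{\sigma-1/2}},
\qquad
\int_0^\infty h(s)\,ds=\sum_{n\ge1}b_n\int_{\log n}^\infty\eul^{-\sigma s}\,ds=\frac{H(\sigma)}\sigma.
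\]
Inserting $(t-s)^{K-1}=t^{K-1}+\bigo(s\,t^{K-2})$ into~\eqref{average} now gives
\begin{equation}\label{mean}
\bar u(t)=Ct^{K-1}+\bigo(t^{K-2}),
\qquad
C=\frac{\rho}{\sigma\,(K-1)!}.
\end{equation}
If $K=1$ then $\bar u(t)\to C>0$. By~\eqref{sandwich}, $u(t)=N^{-\sigma}\pi_\alpha(N)$ eventually lies between two positive constants.\qed

\subsection{Proof of Theorem~\ref{main}(3)}

Let $\sigma>0$ and $K\ge2$. The operator~$\Delta_q$ has the inverse
\[
\Delta_q^{-1}f(t)=\sum_{0\le j\le t/\log q}f(t-j\log q).
\]
By~\eqref{difference}, $\Delta_pu$ is obtained from~$h$ by applying $K-1$ such inverses. The first produces a bounded function, because~$h$ decays exponentially, and each of the others costs a factor~$\bigo(t)$. Hence
\begin{equation}\label{period}
u(t-\log p)=u(t)+\bigo(t^{K-2})\qquad(p\in P).
\end{equation}
The real numbers~$g$ for which $u(t-g)=u(t)+\bigo_g(t^{K-2})$ form a group. This group contains the logarithms of two distinct primes, whose ratio is irrational, so it contains arbitrarily small $g>0$. Fix one.

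Each $s\in[0,\lambda]$ lies in one of finitely many intervals $[jg,(j+1)g]$, and then~\eqref{monotone} gives
\[
\eul^{-\sigma g}u\bigl(t-(j+1)g\bigr)\le u(t-s)\le\eul^{\sigma g}u(t-jg).
\]
The two outer values of~$u$ are $u(t)+\bigo_g(t^{K-2})$. Averaging over~$s$,
\begin{equation}\label{sharp}
\eul^{-\sigma g}u(t)-\bigo_g(t^{K-2})\le\bar u(t)\le\eul^{\sigma g}u(t)+\bigo_g(t^{K-2}).
\end{equation}
By~\eqref{mean}, the upper and lower limits of $u(t)/t^{K-1}$ lie between $C\eul^{-\sigma g}$ and $C\eul^{\sigma g}$. Letting $g\to0$ gives $u(t)\sim Ct^{K-1}$, as required.\qed

\begin{remark}\label{error}
The same argument shows that in case~(3), for some $\gamma>0$,
\[
\pi_\alpha(N)=CN^\sigma(\log N)^{K-1}\bigl(1+\bigo((\log N)^{-\gamma})\bigr).
\]
Fix distinct $p,q\in P$. By Baker's theorem~\cite[Th.~3.1]{Baker} there is a $\kappa>0$ such that $|a\log p+b\log q|\ge\max(|a|,|b|,2)^{-\kappa}$ for all integers~$a,b$ not both zero. Let $\gamma=1/(\kappa+2)$ and $M=t^\gamma$. The box principle supplies integers $a,b=\bigo(M)$ for which $g=a\log p+b\log q$ is positive and~$\bigo(1/M)$, and then $1/g=\bigo(M^\kappa)$. Each shift~$jg$ used above is made up of $\bigo(M/g)=\bigo(M^{\kappa+1})$ steps $\pm\log p$, $\pm\log q$. Taking one copy of~$g$ at a time keeps all arguments within~$\bigo(M)$ of~$t$. So by~\eqref{period} the error terms in~\eqref{sharp} are $\bigo(M^{\kappa+1}t^{K-2})=\bigo(t^{K-1-\gamma})$. Since $\eul^{\pm\sigma g}=1+\bigo(t^{-\gamma})$, the claim follows from~\eqref{mean}.
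\end{remark}

\begin{thebibliography}{99}

\bibitem{Baker}
A.~Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{BCH}
J.~Byszewski, G.~Cornelissen and M.~Houben, \emph{Dynamics of endomorphisms of algebraic groups}, arXiv:2209.00085.

\bibitem{CLT}
A.~Chambert-Loir and Yu.~Tschinkel, Igusa integrals and volume asymptotics in analytic and adelic geometry, \emph{Confluentes Math.} \textbf{2} (2010), 351--429; arXiv:0909.1568.

\bibitem{Crelle}
G.~Everest, R.~Miles, S.~Stevens and T.~Ward, Orbit-counting in non-hyperbolic dynamical systems, \emph{J. Reine Angew. Math.} \textbf{608} (2007), 155--182.

\bibitem{EMSW}
G.~Everest, R.~Miles, S.~Stevens and T.~Ward, Dirichlet series for finite combinatorial rank dynamics, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 199--227; arXiv:0705.1067.

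\bibitem{FK}
A.~Fel'shtyn and B.~Klopsch, P\'olya--Carlson dichotomy for coincidence Reidemeister zeta functions via profinite completions, \emph{Indag. Math.} \textbf{33} (2022), 753--767.

\bibitem{Ingham}
A.~E. Ingham, \emph{The distribution of prime numbers}, Cambridge University Press, 1932.

\bibitem{MilesZeta}
R.~Miles, Zeta functions for elements of entropy rank-one actions, \emph{Ergodic Theory Dynam. Systems} \textbf{27} (2007), 567--582.

\bibitem{Miles}
R.~Miles, Periodic points of endomorphisms on solenoids and related groups, \emph{Bull. Lond. Math. Soc.} \textbf{40} (2008), 696--704.

\bibitem{PW}
A.~Pakapongpun and T.~Ward, Functorial orbit counting, \emph{J. Integer Seq.} \textbf{12} (2009), Article 09.2.4; arXiv:0901.2646.

\bibitem{PP}
W.~Parry and M.~Pollicott, An analogue of the prime number theorem for closed orbits of Axiom~A flows, \emph{Ann. of Math. (2)} \textbf{118} (1983), 573--591.

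\bibitem{Wad}
S.~Waddington, The prime orbit theorem for quasihyperbolic toral automorphisms, \emph{Monatsh. Math.} \textbf{112} (1991), 235--248.

\end{thebibliography}

\end{document}
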